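\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gradient flows in metric spaces without regularity in time and applications for PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence, uniqueness and contraction for gradient flows of functionals that depend measurably on time, in a complete separable metric space and without compactness. The frozen functionals generate flows in the sense of evolution variational inequalities, with an integrable convexity parameter. In place of time regularity we assume that they are comparable up to a factor $R(t)$ obeying an Osgood condition, and that the null set in Lebesgue's differentiation theorem does not depend on the point of the space. The Osgood condition is optimal: whenever it fails, there is a counterexample to existence for the increasing rearrangement of $R$. Without the second assumption uniqueness fails. We also prove convergence of implicit schemes and, for absolutely continuous and differentiable time-dependence, the energy identity with no semicontinuity of the time-derivative. The results apply to nonlinear Fokker-Planck equations with coefficients measurable in time.
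\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:flow}
u'(t)=-\nabla\E(t,u(t)),\quad 0<t<T,\qquad u(0)=u_0,
\end{equation}
in a complete separable metric space $(X,d)$, for a functional $\E:[0,T]\times X\to(-\infty,\infty]$ which may be discontinuous in $t$ at every time. We understand \eqref{eq:flow} as the evolution variational inequality (EVI)
\begin{equation}\label{eq:evi0}
\frac12\frac{d}{dt}d^2(u(t),v)+\frac{\lambda(t)}2d^2(u(t),v)\le\E(t,v)-\E(t,u(t))\quad\text{for all }v.
\end{equation}
Measurability in time is the natural setting for ordinary differential equations, and also for the theory of J.-L.~Lions \cite{Lions} in Hilbert spaces, where the energies at different times are uniformly comparable. Our purpose is to reach this generality in metric spaces and to find how much comparability is needed.

The autonomous theory is due to Ambrosio, Gigli and Savar\'e \cite{AGS}; see also \cite{DS,MS1}. Recently, Muratori and Savar\'e \cite{MS2} proved stability of autonomous EVI flows under $\Gamma$-convergence, with no compactness and no weak topology, by means of a condition on the slopes.

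The work closest to ours is that of Ferreira and Valencia-Guevara \cite{FV}. They assume that the functionals $\E_t=\E(t,\cdot)$ are lower semicontinuous with a common domain (conditions \textbf{E1} and \textbf{E2}), that
\begin{equation}\tag{\textbf{E3}}
|\E(t,x)-\E(s,x)|\le(1+d^2(x,x_*))\int_s^t\beta(r)\,dr,\qquad\beta\in L^1,
\end{equation}
and that $\E$ has a quadratic lower bound (\textbf{E4}). Finally, for every $x$, any two points are joined by a curve along which $\E_t+d^2(x,\cdot)/2\tau$ is $(\tau^{-1}+\lambda(t))$-convex for small $\tau$, with $\lambda$ bounded (\textbf{E5}). They prove that the scheme
\begin{equation}\label{eq:mm}
U^k\in\operatorname*{Argmin}_{v\in X}\Big\{\E(t^k,v)+\frac{d^2(U^{k-1},v)}{2(t^k-t^{k-1})}\Big\}
\end{equation}
converges \cite[Theorem 4.4]{FV}. The limit satisfies the energy identity if $\partial_t\E$ exists and has two semicontinuity properties \cite[Theorem 5.4]{FV}, and the contraction estimate if $\lambda$ is continuous.

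The other metric theories known to us also require regularity in time. Rossi, Mielke and Savar\'e \cite{RMS} and G\"otzmann, Pietschmann and Tribuzio \cite{GPT} work with energies that are differentiable in $t$. Jun \cite{Jun} and Lytchak and Petrunin \cite{LP} treat Lipschitz families on spaces with curvature bounded above. Kopfer \cite{Ko} and Kopfer and Sturm \cite{KS} let the metric vary as well, under Lipschitz conditions in time. Varying metrics and the general dissipations of \cite{RMS} are not considered here.

We replace \textbf{E3} by two conditions, neither of which implies any continuity in $t$. The first one (\textbf{H2} below) says that $\Phi\le\E_t\le R(t)\Phi$ for a fixed $\Phi$, up to quadratic terms with integrable coefficients, where
\begin{equation}\label{eq:osgood}
\int_0^T\frac{dh}{\omega_R(h)}=\infty,\qquad\omega_R(h):=\sup_{|A|\le h}\int_AR(t)\,dt.
\end{equation}
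This allows bounded and exponentially integrable $R$. The second one (\textbf{H3}) says that the functions $\E(\cdot,x)$ satisfy Lebesgue's differentiation theorem outside a common null set. It is automatic for the integral functionals in our applications. We also weaken \textbf{E5} to the solvability of the frozen problems, with $\lambda\in L^1$. Under these assumptions \eqref{eq:flow} has a unique solution for every $u_0$ in the closure of the domain (Theorem \ref{th:main}), the contraction estimate holds (Theorem \ref{th:contraction}), and implicit schemes with averaged or randomly sampled energies converge uniformly (Corollary \ref{cor:schemes}). Random sampling was used for the same purpose in Hilbert spaces in \cite{EKKL}.

One may hope that \textbf{E3} could simply be replaced by measurability. This is false, already for convex functionals in Hilbert spaces. For \emph{every} non-decreasing $R$ violating \eqref{eq:osgood} there is a problem with no solution (Theorem \ref{th:nonexistence}), so \eqref{eq:osgood} is the exact condition on the distribution function of $R$. Without \textbf{H3}, uniqueness fails for a bounded affine functional on a compact convex set (Theorem \ref{th:nonuniqueness}).

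When $\E$ is absolutely continuous and differentiable in time, we prove the energy identity without either semicontinuity assumption of \cite{FV} (Theorem \ref{th:energy}). In the Wasserstein space this gives the energy identity for general internal energies, which was left open in \cite[Remark 6.12]{FV}. We also remove the monotonicity and the regularity of the diffusion coefficient assumed in \cite[Theorem 6.9]{FV}.

Without time regularity, the usual bounds on the speed and the slope of discrete solutions are not available, and we do not compare two discrete solutions directly. We show instead that the asymptotic radius of a sequence of them, in the sense of Edelstein \cite{Ed}, remains zero. Asymptotic centers need not exist in $X$. We produce them, for almost all times at once, by a perturbation modelled on the variational principle of Borwein and Preiss \cite{BP}. Their energy is estimated by moving them along the frozen flow, as Daneri and Savar\'e \cite{DS} do with points of a geodesic. The resulting differential inequality is integrated by Lipschitz truncation \cite{AF}. This is where \eqref{eq:osgood} enters, much as divergence conditions do for mappings of finite distortion \cite{KKMOZ}.

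The paper is organized as follows. Section \ref{s:formulation} contains the hypotheses and the scheme. In Section \ref{s:scheme} we bound the discrete solutions and pass to the limit in their distance functions. Section \ref{s:apriori} gives the truncation lemma and the contraction property, and Section \ref{s:convergence} the main theorem. The energy identity is proved in Section \ref{s:regularity}, the counterexamples are in Section \ref{s:sharp}, and Section \ref{s:pde} deals with PDEs.

\section{Metric formulation and implicit scheme}\label{s:formulation}

The only geometric information that we use is contained in the next definition.

\begin{defn}
Let $\phi:X\to(-\infty,\infty]$, $\lambda\in\R$ and $\tau>0$, with $1+\tau\lambda>0$. A point $y\in\operatorname{Dom}(\phi)=\{\phi<\infty\}$ is a \emph{$(\phi,\lambda,\tau)$-step from $x$} if
\begin{equation}\label{eq:step}
\frac{1+\tau\lambda}2d^2(y,v)-\frac12d^2(x,v)\le\tau\big(\phi(v)-\phi(y)\big)\quad\text{for all }v\in\operatorname{Dom}(\phi).
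\end{equation}
\end{defn}

\subsection{Metric formulation}

Fix $0<T<\infty$. Results on $[0,\infty)$ follow by uniqueness if the hypotheses hold for every $T$. The functions $R,g,\lambda$ below are defined and finite at every time.

\begin{description}
\item[H1.-] $\E$ is measurable for the product of the Lebesgue and Borel $\sigma$-algebras. Each $\E_t$ is lower semicontinuous, and $\D=\operatorname{Dom}(\E_t)$ is nonempty and independent of $t$.
\end{description}

Fix $x_*\in\D$ and put $\Theta(x)=1+d^2(x,x_*)$. Note that $d^2(x,z)\le\Theta(x)\Theta(z)$.

\begin{description}
\item[H2.-] There are $\Phi:\D\to[0,\infty)$ and integrable functions $R\ge1$ and $g\ge0$, with $R$ satisfying \eqref{eq:osgood}, such that
\begin{equation}\label{eq:compare}
\Phi(x)-g(t)\Theta(x)\le\E(t,x)\le R(t)\Phi(x)+g(t)\Theta(x),\qquad t\in[0,T],\ x\in\D.
\end{equation}
\item[H3.-] For every $t$ outside a null set,
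\begin{equation}\label{eq:leb}
\lim_{h\to0}\frac1h\int_t^{t+h}\E(r,x)\,dr=\E(t,x)\quad\text{for all }x\in\D.
\end{equation}
\item[H4.-] There is an integrable $\lambda$ such that an $(\E_t,\lambda(t),\tau)$-step from $x$ exists for all $t\in[0,T]$, $x\in\overline\D$ and $\tau>0$ with $1+\tau\lambda(t)>0$.
\end{description}

We write $\Psi=\Phi+\Theta$. If $R^*$ is the decreasing rearrangement of $R$, then $\omega_R(h)=\int_0^hR^*$, so $\omega_R(h)/h$ is non-increasing. If $e^{cR}\in L^1$ for some $c>0$, Jensen's inequality gives $\omega_R(h)\le c^{-1}h\log(C/h)$, and \eqref{eq:osgood} holds.

\begin{defn}
A \emph{solution} of \eqref{eq:flow} is a continuous curve $u:[0,T]\to\overline\D$ such that $u(0)=u_0$, $\E(\cdot,u(\cdot))\in L^1(0,T)$ and, for all $s<t$ and $v\in\D$,
\begin{equation}\label{eq:evi}
\frac12d^2(u(t),v)-\frac12d^2(u(s),v)\le\int_s^t\Big(\E(r,v)-\E(r,u(r))-\frac{\lambda(r)}2d^2(u(r),v)\Big)dr.
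\end{equation}
\end{defn}

\begin{rem}\label{rem:steps}
It suffices to check \textbf{H4} for small $\tau$. Indeed, taking $v=x$ in \eqref{eq:step} shows that a step does not increase $\phi$. Hence consecutive steps of sizes $\tau_1,\tau_2$ form a step of size $\tau_1+(1+\tau_1\lambda)\tau_2$, and every admissible size is reached in this way.

If $\phi$ has an EVI flow $S_\sigma$ with constant $\lambda$, then $S_\sigma x$ is a step from $x$ of size $\int_0^\sigma e^{\lambda r}dr$. This is the integrated form of the EVI; see \cite[Proposition 3.1]{DS} and \cite{MS1}. Conversely, Theorem \ref{th:main} applies to time-independent functionals. Thus, given \textbf{H1} and \textbf{H2}, condition \textbf{H4} says exactly that each $\E_t$ has an EVI flow with constant $\lambda(t)$.
\end{rem}

\begin{rem}\label{rem:FV}
Conditions \textbf{E1} to \textbf{E5} imply \textbf{H1} to \textbf{H4}. By \textbf{E4}, $\Phi=\E_0+c\Theta$ is nonnegative for large $c$. Then \textbf{E3} gives \eqref{eq:compare} with $R=1$ and constant $g$. Continuity in $t$ gives \textbf{H3} and joint measurability. Under \textbf{E5}, the minimizer of $\E_t+d^2(x,\cdot)/2\tau$ exists and satisfies \eqref{eq:step} for small $\tau$, by \cite[Theorem 4.1.2]{AGS} or \cite[Lemma 3.1 and (4.2)]{FV}.
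\end{rem}

From here to the end of Section \ref{s:regularity} we replace $X$ by $\overline\D$, so that $\D$ is dense.

\subsection{Implicit scheme}

Let $\bt=\{0=t^0<\dots<t^L=T\}$, $I_k=(t^{k-1},t^k]$, $\tau_k=|I_k|$ and $|\bt|=\max_k\tau_k$. A \emph{quadrature} $Q$ on $\bt$ sends an everywhere defined integrable function $f$ to the step function whose value on $I_k$ is
\[
\frac1{\tau_k}\int_{I_k}f\quad\text{(averages)},\qquad\text{or}\qquad f(\theta_k)\quad\text{(given tags $\theta_k\in\overline{I_k}$)}.
\]
We put $Q\E(t,x)=Q[\E(\cdot,x)](t)$ for $x\in\D$, and $Q\E(t,x)=\infty$ otherwise.

\begin{defn}
A \emph{discrete solution} for $Q$ is a curve equal to $U^0\in X$ at $t=0$ and to $U^k$ on $I_k$, where $U^k$ is a $(Q\E(t^k,\cdot),Q\lambda(t^k),\tau_k)$-step from $U^{k-1}$.
\end{defn}

Under \textbf{E5}, the scheme \eqref{eq:mm} gives a discrete solution with tags $\theta_k=t^k$. For any tags, discrete solutions exist by \textbf{H4} once $\int_{I_k}|Q\lambda|<1$ for all $k$. For averages, the same is true for $\lambda(t)$-convex functionals on Hilbert or CAT(0) spaces and for the functionals of Section \ref{s:pde}, since there averaging preserves convexity and, by Fatou's lemma, lower semicontinuity. Our existence proof only needs tags.

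\section{Construction and properties of the implicit scheme}\label{s:scheme}

In this section we assume \textbf{H1} to \textbf{H4}. We first select countably many scalar functions on which a quadrature has to be accurate.

The set $\{(x,\E(\cdot,x)):x\in\D\}$ lies in the separable space $X\times L^1(0,T)$. Choose a countable $\D_0\subset\D$, containing $x_*$, which gives a dense subset of it.

Let $\mathbb L$ be the linear span of the constants and the functions $d^2(z,\cdot)$, $z\in X$, with the norm $\|\ell\|=\sup_X|\ell|/\Theta$. The map $z\mapsto d^2(z,\cdot)$ is continuous, so $\mathbb L$ has a countable dense subset $\mathbb L_0$. Define
\[
\E^*(t,\ell)=\sup_{v\in\D}\frac{(\ell(v)-\E(t,v))^+}{\Theta(v)}\in\big[0,\|\ell\|+g(t)\big].
\]
This function is $1$-Lipschitz in $\ell$. It is measurable in $t$, because the projection on $[0,T]$ of a product measurable subset of $[0,T]\times X$ is Lebesgue measurable \cite[Theorem III.23]{CV}. Let $(f_i)_{i\ge1}$ list the functions $\lambda$, $g$, $\E(\cdot,x)$ for $x\in\D_0$, and $\E^*(\cdot,\ell)$ for $\ell\in\mathbb L_0$. Put
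\[
\delta(Q)=|\bt|+\sum_i2^{-i}\min\{1,\|Qf_i-f_i\|_{L^1}\}.
\]

\begin{lem}\label{lem:quad}
As $|\bt|\to0$, the following hold.
\begin{description}
\item[a)] For averages, $\delta(Q)\to0$.
\item[b)] If each tag $\theta_k$ is uniformly distributed in $I_k$, the expectation of $\delta(Q)$ tends to $0$.
\item[c)] For arbitrary tags, $\delta(Q)\to0$ provided that $R,g,\lambda$ are constant and
\begin{equation}\label{eq:aecont}
\lim_{s\to t}\ \sup_{x\in\D}\frac{|\E(s,x)-\E(t,x)|}{\Psi(x)}=0\quad\text{for a.e. }t.
\end{equation}
\end{description}
\end{lem}

\begin{proof}
The seminorm $\sum_k\tau_k^{-1}\iint_{I_k\times I_k}|f(\theta)-f(t)|\,d\theta\,dt$ is at most $2\|f\|_{L^1}$. It tends to zero for continuous $f$, and hence for all $f\in L^1$. It bounds $\|Qf-f\|_{L^1}$ in case a), and it is the expectation of this norm in case b).

In case c), the supremum defining $\E^*(t,\ell)$ can be restricted to the points with $\Psi(v)\le(1+g+\|\ell\|)\Theta(v)$, by \eqref{eq:compare}. So \eqref{eq:aecont} shows that every $f_i$ is continuous almost everywhere. Each $f_i$ is also bounded, and dominated convergence applies.
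\end{proof}

The next result needs no compactness, since it only concerns real-valued functions.

\begin{prop}\label{prop:limit}
Let $u_n$ be discrete solutions for quadratures $Q_n$, with $\delta(Q_n)\to0$ and $u_n(0)\to u_0$. Along a subsequence, $\Theta(u_n(t))\le B$ for a constant $B$, and the limit
\[
F(t,x)=\lim_n\tfrac12d^2(u_n(t),x)
\]
exists for all $(t,x)\in[0,T]\times X$. Moreover, there is $e\in L^1(0,T)$ with the following properties.
\begin{description}
\item[a)] For all $s<t$ and $v\in\D$,
\begin{equation}\label{eq:F1}
F(t,v)-F(s,v)\le\int_s^t\big(\E(r,v)-e(r)-\lambda(r)F(r,v)\big)dr.
\end{equation}
\item[b)] For every $t$ outside a null set, whenever $y$ is an $(\E_t,\lambda(t),\tau)$-step from $x$,
\begin{equation}\label{eq:F2}
(1+\tau\lambda(t))F(t,y)-F(t,x)\le\tau\big(e(t)-\E(t,y)\big).
\end{equation}
\end{description}
\end{prop}

\begin{proof}
We may assume that $Q_nf_i\to f_i$ almost everywhere for every $i$. Write $\E_n=Q_n\E$, $\lambda_n=Q_n\lambda$, $g_n=Q_ng$ and $e_n(t)=\E_n(t,u_n(t))$. Then $e_n\ge-g_n\Theta(u_n)$. Let $\mathcal T_n(t)$ be the first node in $[t,T]$. Summing \eqref{eq:step}, we get for $s<t$ and $v\in\D$
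\begin{equation}\label{eq:discrete}
\frac12d^2(u_n(t),v)-\frac12d^2(u_n(s),v)\le\int_{\mathcal T_n(s)}^{\mathcal T_n(t)}\Big(\E_n(r,v)-e_n-\frac{\lambda_n}2d^2(u_n,v)\Big)dr.
\end{equation}
For $v=x_*$ and a single interval, this yields
\[
(1-a_k)\Theta(U^k)\le\Theta(U^{k-1})+2\int_{I_k}|\E_n(r,x_*)|\,dr,\qquad a_k=\int_{I_k}(2g_n+|\lambda_n|).
\]
The functions $g_n$, $\lambda_n$ and $\E_n(\cdot,x_*)$ converge in $L^1$. Hence $\max_ka_k\le1/2$ for large $n$, and $\sum_ka_k$ is bounded. Iterating with $(1-a_k)^{-1}\le e^{2a_k}$, we obtain $\Theta(u_n)\le B$.

Now \eqref{eq:discrete} with $v=x_*$ bounds the integrals of the nonnegative functions $e_n+Bg_n$. By Fatou's lemma, $e=\liminf_ne_n$ is integrable. For $v\in\D_0$, \eqref{eq:discrete} also bounds the sum of the positive jumps of the bounded function $d^2(u_n(\cdot),v)$, and thus its total variation. Helly's theorem and a diagonal argument give a subsequence along which $F(t,v)$ exists for all $t$ and all $v\in\D_0$. By density it exists for all $v\in X$, and $\sqrt{2F(t,\cdot)}$ is $1$-Lipschitz. We redefine $e$ as the lower limit along this subsequence. Fatou's lemma in \eqref{eq:discrete} gives \eqref{eq:F1} for $v\in\D_0$, and the choice of $\D_0$ extends it to $\D$.

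For b), take $t>0$ such that $Q_n[\E^*(\cdot,\ell)](t)\to\E^*(t,\ell)$ for all $\ell\in\mathbb L_0$. By the Lipschitz property this holds for all $\ell\in\mathbb L$. Applying $Q_n$ to the inequality $\E(\cdot,v)\ge\ell(v)-\E^*(\cdot,\ell)\Theta(v)$ and taking $v=u_n(t)$, we find
\[
e_n(t)\ge\ell(u_n(t))-B\,Q_n[\E^*(\cdot,\ell)](t).
\]
Choose $\ell=\E(t,y)+\big[(1+\tau\lambda(t))d^2(y,\cdot)-d^2(x,\cdot)\big]/2\tau$. By \eqref{eq:step} we have $\E^*(t,\ell)=0$. Letting $n\to\infty$ gives \eqref{eq:F2}.
\end{proof}

\section{A priori estimates}\label{s:apriori}

\subsection{A monotonicity lemma}

We have to integrate differential inequalities for functions which are not known to be absolutely continuous. Condition \eqref{eq:osgood} makes this possible.

\begin{lem}\label{lem:mono}
Let $R\ge1$, $\Lambda\ge0$ and $q$ be integrable, and let $R$ satisfy \eqref{eq:osgood}. Let $Z\subset[0,T]$ have full measure and let $f:Z\to\R$. Assume that:
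\begin{description}
\item[i)] for all $s<t$ in $Z$,
\[
f(t)-f(s)\le(\Lambda(s)+\Lambda(t))\int_s^tR+\int_s^t\Lambda;
\]
\item[ii)] up to a null set, $Z$ is a countable union of subsets $Y$ such that
\[
\limsup_{t\downarrow s,\ t\in Y}\frac{f(t)-f(s)}{t-s}\le q(s)
\]
at every $s\in Y$ which is a limit from the right of points of $Y$.
\end{description}
Then $f(t)-f(s)\le\int_s^tq$ for all $s<t$ in a set of full measure.
\end{lem}

\begin{proof}
For an integrable $\psi\ge0$, let $M\psi(t)$ be the supremum of its means over the subintervals of $[0,T]$ containing $t$. A finite cover by intervals has a subcover of overlap at most two. This gives the usual estimate
\begin{equation}\label{eq:weak}
a\,|\{M\psi>a\}|\le2\int_{\{M\psi>a\}}\psi,\qquad a>0.
\end{equation}
Put $G=\Lambda\,MR+M\Lambda$. We claim that
\begin{equation}\label{eq:tail}
\liminf_{k\to\infty}k\,|\{G>k\}|=0.
\end{equation}
For $0<h<T$, let $\sigma$ be the measure of $\{MR>3\omega_R(h)/h\}$. By \eqref{eq:weak}, $3\sigma\omega_R(h)/h\le2\omega_R(\sigma)$. Since $\omega_R(h)/h$ is non-increasing, $\sigma\le h$. Also $|\{\Lambda>\Lambda^*(h)\}|\le h$, where $\Lambda^*$ is the decreasing rearrangement. As $\Lambda^*$ is integrable and $1/\omega_R$ is not, there are $h_i\to0$ with $\Lambda^*(h_i)\omega_R(h_i)\to0$. Set
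\[
k_i=6\Lambda^*(h_i)\omega_R(h_i)/h_i+h_i^{-1/2}.
\]
Then $k_i\to\infty$, $k_ih_i\to0$ and $|\{\Lambda\,MR>k_i/2\}|\le2h_i$. Therefore
\[
k_i|\{G>k_i\}|\le2k_ih_i+4\int_{\{M\Lambda>k_i/2\}}\Lambda\longrightarrow0,
\]
which proves \eqref{eq:tail}.

Fix $s<t$ in $Z\cap\{G<\infty\}$ and $k\ge\max\{G(s),G(t)\}$. Let $A=Z\cap[s,t]\cap\{G\le k\}$. By i), $f(r)-2kr$ is non-increasing on $A$. The function
\[
\tilde f(r)=2kr+\inf\{f(a)-2ka:a\in A,\ a\le r\},\qquad s\le r\le t,
\]
agrees with $f$ on $A$, and $\tilde f(r)-2kr$ is non-increasing. Thus $\tilde f'\le2k$ almost everywhere, and $f(t)-f(s)\le\int_s^t\tilde f'$. For each $Y$, all but countably many points of $A\cap Y$ are limits from the right of points of $A\cap Y$. So ii) gives $\tilde f'\le q$ almost everywhere in $A$. Hence
\[
f(t)-f(s)\le\int_Aq+2k\,|\{G>k\}|,
\]
and we conclude by taking $k=k_i\to\infty$.
\end{proof}

\subsection{Contraction property}

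\begin{teor}\label{th:contraction}
Assume \textbf{H1} to \textbf{H3} and $\lambda\in L^1(0,T)$. Any two solutions $u,w$ satisfy
\begin{equation}\label{eq:contraction}
d(u(t),w(t))\le e^{-\int_s^t\lambda(r)dr}\,d(u(s),w(s)),\qquad0\le s\le t\le T.
\end{equation}
\end{teor}

\begin{proof}
Let $f=\frac12d^2(u,w)$. Let $Z\subset(0,T)$ consist of the times at which \eqref{eq:leb} holds and $u,w\in\D$, and which are Lebesgue points of $\lambda$, $\E(\cdot,u(\cdot))$ and $\E(\cdot,w(\cdot))$. For $s<t$ in $Z$, add \eqref{eq:evi} for $u$ with $v=w(s)$ to \eqref{eq:evi} for $w$ with $v=u(t)$. This gives
\begin{align}
f(t)-f(s)\le{}&\int_s^t\big(\E(r,w(s))-\E(r,w(r))+\E(r,u(t))-\E(r,u(r))\big)dr\nonumber\\
&-\int_s^t\frac{\lambda(r)}2\big(d^2(u(r),w(s))+d^2(w(r),u(t))\big)dr.\label{eq:two}
\end{align}
Both curves are bounded. So, by \eqref{eq:compare}, condition i) of Lemma \ref{lem:mono} holds with $\Lambda$ a multiple of $|\E(\cdot,u(\cdot))|+|\E(\cdot,w(\cdot))|+g+|\lambda|$.

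For $t\in Z$, the means $h^{-1}\int_{t-h}^t\E(r,u(t))\,dr$ tend to $\E(t,u(t))$ as $h\downarrow0$. They are measurable in $t$ and continuous in $h$. By the theorems of Egorov and Lusin, almost all of $Z$ is covered by countably many sets $Y\subset Z$ on which this convergence is uniform and the restriction of $\E(\cdot,u(\cdot))$ is continuous. For $s\in Y$ it follows that
\[
\frac1{t-s}\int_s^t\E(r,u(t))\,dr\to\E(s,u(s))\quad\text{as }t\downarrow s,\ t\in Y.
\]
The means of the other terms in \eqref{eq:two} converge by the definition of $Z$. Thus ii) holds with $q=-2\lambda f$. By the lemma and continuity, $f(t)+2\int_0^t\lambda f$ is non-increasing. So $f$ is continuous and of bounded variation, and the product rule shows that $f(t)\exp(2\int_0^t\lambda)$ is non-increasing.
\end{proof}

\section{Convergence of the approximate solutions}\label{s:convergence}

Assume \textbf{H1} to \textbf{H4}, and let $u_n,B,F,e$ be as in Proposition \ref{prop:limit}. Our goal is to show that $\inf_XF(t,\cdot)=0$, which means that $(u_n(t))$ is a Cauchy sequence. Let $Z\subset(0,T)$ be the set of Lebesgue points of $e$ and $|\lambda|$ at which \eqref{eq:leb} and \eqref{eq:F2} hold. Define the integrable functions
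\[
\gamma=R+2g,\qquad\Lambda=|e|+B|\lambda|+4B(\gamma+g+2).
\]

\subsection{Perturbed asymptotic centers}

For $0\le\eps\le1$, a \emph{penalty of size $\eps$} is an empty, finite or infinite sum
\[
\Pi(x)=\frac12\sum_j\eps_j\,d^2(x,K_j),\qquad\text{with}\quad\sum_j\eps_j\max_{K_j}\Psi\le\eps,
\]
where $\eps_j>0$ and the sets $K_j\subset\D$ are finite and nonempty. The series converges uniformly on bounded sets, and $0\le\Pi\le\eps\Theta/2$. Put
\[
m_\Pi(t)=\inf_X\big(F(t,\cdot)+\Pi\big).
\]
This function is measurable, because $X$ is separable. Testing with $x_*$ and using the triangle inequality, we have
\begin{equation}\label{eq:coercive}
0\le m_\Pi\le B/2,\qquad\Theta(x)\le2B+4F(t,x).
\end{equation}

\begin{lem}\label{lem:center}
Let $t\in Z$, let $\Pi$ be a penalty of size $\eps$, and let $W=F(t,\cdot)+\Pi$.
\begin{description}
\item[a)] $W$ has a minimizing sequence in $\{x\in\D:\Psi(x)\le\Lambda(t)\}$.
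\item[b)] If $x$ minimizes $W$, then $x\in\D$, $\Theta(x)\le4B$, $\Psi(x)\le\Lambda(t)$ and
\begin{equation}\label{eq:jensen}
\E(t,x)\le e(t)-\lambda(t)m_\Pi(t)+4B\eps\gamma(t).
\end{equation}
\end{description}
\end{lem}

\begin{proof}
We omit $t$ from the scalar functions and write $m=m_\Pi(t)$. Let $y$ be an $(\E_t,\lambda,\tau)$-step from a point $x$, and let $z_j\in K_j$ be nearest to $x$. By \eqref{eq:step} with $v=z_j$, and by \eqref{eq:compare},
\[
\frac{1+\tau\lambda}2d^2(y,K_j)-\frac12d^2(x,K_j)\le\tau\big((R+g)\Psi(z_j)+g\Theta(y)\big)\le\tau\gamma\Psi(z_j)\Theta(y).
\]
Multiplying by $\eps_j$, summing, and adding \eqref{eq:F2}, we get
\begin{equation}\label{eq:W}
(1+\tau\lambda)W(y)-W(x)\le\tau\big(e-\E(t,y)+\eps\gamma\Theta(y)\big).
\end{equation}
For small $\tau$, choose $x_\tau$ with $W(x_\tau)\le m+\tau^2$, and a step $y_\tau$ from $x_\tau$. Since $-\E_t\le g\Theta$ and $\Theta\le2B+4W$, inequality \eqref{eq:W} shows that $W(y_\tau)\to m$ as $\tau\to0$. By \eqref{eq:coercive}, $\limsup\Theta(y_\tau)\le4B$. Using now $W(y_\tau)\ge m$ in \eqref{eq:W}, we obtain
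\begin{equation}\label{eq:ytau}
\limsup_{\tau\to0}\E(t,y_\tau)\le e-\lambda m+4B\eps\gamma.
\end{equation}
As $\Psi\le\E_t+(g+1)\Theta$, it follows that $\Psi(y_\tau)\le\Lambda$ for small $\tau$. This proves a).

If $x$ is a minimizer, take $x_\tau=x$. By \eqref{eq:step}, $\limsup d(y_\tau,v)\le d(x,v)$ for every $v\in\D$. Since $\D$ is dense, $y_\tau\to x$. Then b) follows from \eqref{eq:ytau} and the lower semicontinuity of $\E_t$.
\end{proof}

The next lemma is a variant of the Borwein-Preiss principle. Using finite sets in place of points, we obtain one penalty that works for almost all times.

\begin{lem}\label{lem:BP}
For every $\eps\in(0,1]$ there is a penalty $\Pi$ of size $\eps$ such that $F(t,\cdot)+\Pi$ attains its infimum for almost every $t$.
\end{lem}

\begin{proof}
Fix an integer $j_0\ge\Psi(x_*)$. For $j\ge j_0$, put
\[
C_j=\{x\in\D:\Psi(x)\le j\},\qquad Z_j=\{t\in Z:\Lambda(t)\le j\},\qquad\eps_j=\eps2^{-j-1}.
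\]
Then $\sum_jj\eps_j\le\eps$. Starting from $\Pi_{j_0-1}=0$, we choose finite sets $K_j\subset C_j$ and define $\Pi_j=\Pi_{j-1}+\frac12\eps_jd^2(\cdot,K_j)$ and $m_j=m_{\Pi_j}$. Given $\Pi_{j-1}$, take a dense sequence $(z_i)$ in $C_j$. By Lemma \ref{lem:center} a),
\[
\min_{i\le l}\big(F(t,z_i)+\Pi_{j-1}(z_i)\big)\downarrow m_{j-1}(t)\quad\text{as }l\to\infty,\qquad t\in Z_j.
\]
Choose $l$ so that the two sides differ by at most $4^{-j}$ on $Z_j\setminus N_j$, where $|N_j|\le2^{-j}$. Let $K_j=\{z_1,\dots,z_l\}$. As $\Pi_j=\Pi_{j-1}$ on $K_j$, we have $m_j\le m_{j-1}+4^{-j}$ on $Z_j\setminus N_j$.

Let $\Pi=\lim_j\Pi_j$. By \eqref{eq:coercive}, all these infima can be taken over one bounded set, on which $\Pi_j\to\Pi$ uniformly. Hence $m_j\to m_\Pi$. By the Borel-Cantelli lemma, almost every $t$ belongs to $Z_j\setminus N_j$ for all large $j$. For such $t$ and $j$ we have $m_\Pi(t)\le m_{j-1}(t)+2\cdot4^{-j}$. If $(x_i)$ is a minimizing sequence for $F(t,\cdot)+\Pi$, then
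\[
m_{j-1}(t)+\tfrac12\eps_j\,d^2(x_i,K_j)\le F(t,x_i)+\Pi(x_i)\to m_\Pi(t).
\]
So $\limsup_id^2(x_i,K_j)\le2^{3-j}/\eps$ for all large $j$. The sets $K_j$ are finite, and therefore $(x_i)$ is totally bounded. By completeness a subsequence converges, and its limit is a minimizer.
\end{proof}

\begin{prop}\label{prop:ae}
For almost every $t$, the sequence $u_n(t)$ converges to a point $u(t)\in\D$ with $\Psi(u(t))\le\Lambda(t)$ and $\E(t,u(t))\le e(t)$.
\end{prop}

\begin{proof}
Let $\Pi$ be given by Lemma \ref{lem:BP} and write $m=m_\Pi$. Take $s\in Z$ such that $F(s,\cdot)+\Pi$ has a minimizer $x$. By \eqref{eq:F1}, for all $t>s$,
\begin{equation}\label{eq:m}
m(t)-m(s)\le F(t,x)-F(s,x)\le\int_s^t\big(\E(r,x)-e(r)+|\lambda(r)|F(r,x)\big)dr.
\end{equation}
Lemma \ref{lem:center} b) gives $\E(r,x)\le R(r)\Lambda(s)+4Bg(r)$ and $F(r,x)\le2B^2$. Thus $m$ satisfies condition i) of Lemma \ref{lem:mono}, with $2B\Lambda$ in place of $\Lambda$. Also, \eqref{eq:m} shows that $\limsup_{r\downarrow s}F(r,x)\le F(s,x)\le m(s)$. Dividing \eqref{eq:m} by $t-s$, and using \eqref{eq:leb} and \eqref{eq:jensen}, we find
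\[
\limsup_{t\downarrow s}\frac{m(t)-m(s)}{t-s}\le2|\lambda(s)|m(s)+4B\eps\gamma(s).
\]
So condition ii) holds as well.

For $v\in\D$, \eqref{eq:F1} gives $\limsup_{s\downarrow0}m(s)\le\frac12d^2(u_0,v)+\frac\eps2\Theta(v)$. Letting $v\to u_0$, we bound this upper limit by $\eps B/2$. Lemma \ref{lem:mono} and Gronwall's inequality now yield
\[
\inf_XF(t,\cdot)\le m(t)\le\eps\big(B/2+4B\|\gamma\|_{L^1}\big)\exp(2\|\lambda\|_{L^1})\quad\text{for a.e. }t.
\]
Since $\eps$ is arbitrary, $\inf_XF(t,\cdot)=0$ for almost every $t\in Z$. For such $t$, $(u_n(t))$ is a Cauchy sequence and its limit minimizes $F(t,\cdot)$. The bounds follow from Lemma \ref{lem:center} b) with $\Pi=0$ and $\eps=0$.
\end{proof}

\subsection{Uniform convergence}

We can now prove the main result.

\begin{teor}\label{th:main}
Assume \textbf{H1} to \textbf{H4}. For every $u_0\in\overline\D$, problem \eqref{eq:flow} has exactly one solution $u$, and solutions satisfy \eqref{eq:contraction}. If $u_n$ are discrete solutions with $\delta(Q_n)\to0$ and $u_n(0)\to u_0$, then $u_n\to u$ uniformly on $[0,T]$.
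\end{teor}

\begin{proof}
By Lemma \ref{lem:quad} b) there are tags with $\delta(Q_n)\to0$, and by \textbf{H4} they admit discrete solutions for large $n$. In view of Theorem \ref{th:contraction}, it suffices to show that the subsequence of Proposition \ref{prop:limit} converges uniformly to a solution.

Fix $t\in[0,T]$ and $\eta>0$. We claim that there are $v\in\D$ and a neighborhood $[s,t']$ of $t$ in $[0,T]$ such that
\begin{equation}\label{eq:local}
F(s,v)+\int_s^{t'}\big(\E(r,v)^++Bg(r)+B\Theta(v)|\lambda(r)|\big)dr<\eta.
\end{equation}
If $t=0$, take $s=0$, $v$ close to $u_0$, and then $t'$ small. If $t>0$, take $v=u(s)$, where $s<t$ is a time as in Proposition \ref{prop:ae}. For $t'=t$, the left side of \eqref{eq:local} is at most
\[
\Lambda(s)\,\omega_R(t-s)+\int_s^t(2Bg+B^2|\lambda|).
\]
The essential lower limit of this quantity as $s\uparrow t$ is zero, by \eqref{eq:osgood} and the integrability of $\Lambda$. So \eqref{eq:local} holds for some $s$ with $t'=t$. If $t<T$, it still holds for a slightly larger $t'$. This proves the claim.

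The inequality \eqref{eq:local} is strict, so we may take $v\in\D_0$. Then \eqref{eq:discrete} gives $\frac12d^2(u_n(r),v)<\eta$ for all $r\in[s,t']$ and all large $n$. Covering $[0,T]$ by finitely many such neighborhoods, we see that $(u_n)$ is uniformly Cauchy. Its limit $u$ oscillates by at most $2\sqrt{2\eta}$ near each point, for every $\eta$, and hence is continuous. Finally, $F(t,v)=\frac12d^2(u(t),v)$, and $-Bg\le\E(\cdot,u(\cdot))\le e$ almost everywhere. Thus $\E(\cdot,u(\cdot))$ is integrable and \eqref{eq:F1} implies \eqref{eq:evi}.
\end{proof}

\begin{cor}\label{cor:schemes}
Assume \textbf{H1} to \textbf{H4}. As $|\bt|\to0$ and $U^0\to u_0$, discrete solutions converge uniformly to $u$:
\begin{description}
\item[a)] for averages;
\item[b)] in probability, for uniformly distributed tags;
\item[c)] for arbitrary tags, if $R,g,\lambda^-$ are bounded and \eqref{eq:aecont} holds.
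\end{description}
\end{cor}

\begin{proof}
By Theorem \ref{th:main}, for each $\eta>0$ there is $\delta_0>0$ such that every discrete solution with $\delta(Q)+d(U^0,u_0)<\delta_0$ stays within $\eta$ of $u$. By Lemma \ref{lem:quad}, this condition holds eventually in case a), and with probability tending to one in case b). In case c), replace $R,g$ by their suprema and $\lambda$ by its infimum. This preserves the hypotheses, the solution and the discrete solutions with small $|\bt|$. Then Lemma \ref{lem:quad} c) applies.
\end{proof}

By Remark \ref{rem:FV}, item c) contains \cite[Theorem 4.4]{FV}.

\section{Regularity}\label{s:regularity}

The energy identity involves $\partial_t\E$, so here we assume a weak form of \textbf{E3}.

\begin{description}
\item[H5.-] There is an integrable $\beta\ge0$ such that $|\E(t,x)-\E(s,x)|\le\Psi(x)\int_s^t\beta$ for $s<t$ and $x\in\D$.
\end{description}

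This condition implies \textbf{H3}. Recall the metric derivative and the local slope,
\[
|u'|(t)=\lim_{s\to t}\frac{d(u(s),u(t))}{|s-t|},\qquad|\partial\E_t|(x)=\limsup_{v\to x}\frac{(\E(t,x)-\E(t,v))^+}{d(x,v)},
\]
the slope being zero at isolated points.

\begin{lem}\label{lem:AC}
Assume \textbf{H1} to \textbf{H5} and $u_0\in\D$. Then the solution $u$ is absolutely continuous, $|u'|\in L^2(0,T)$, and $\varphi(t)=\E(t,u(t))$ is finite and absolutely continuous on $[0,T]$.
\end{lem}

\begin{proof}
For $t$ near a fixed $s$ we have $\E_t\ge\E_s-\Psi/2\ge\Psi/2-(g(s)+1)\Theta$. By compactness of $[0,T]$, there is $c$ such that $\Psi(x)\le2(\E(t,x)+c)$ for all $t$ and all $x\in\D$ within distance $1$ of the trajectory of $u$.

Take discrete solutions with tags, with $U^0=u_0$ and $\delta(Q)\to0$. Put $\theta_0=0$ and $b_k=\E(\theta_k,U^k)+c$. For small $\delta(Q)$, \eqref{eq:step} with $v=U^{k-1}$ and \textbf{H5} give
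\[
\frac{d^2(U^k,U^{k-1})}{4\tau_k}+b_k\le b_{k-1}\Big(1+2\int_{\theta_{k-1}}^{\theta_k}\beta\Big).
\]
Thus $b_k\le b_0\exp(2\int_0^{\theta_k}\beta)$, the values $\Psi(U^k)$ are bounded, and the discrete speeds $d(U^k,U^{k-1})/\tau_k$ are bounded in $L^2(0,T)$. A weak limit $a$ of these speeds satisfies $d(u(s),u(t))\le\int_s^ta$, which proves the first two assertions. By lower semicontinuity and \textbf{H5},
\[
\varphi(t)+c\le(\varphi(s)+c)\exp\Big(2\int_s^t\beta\Big)
\]
for $s=0$ and all $t$. In particular $\Psi(u(t))$ is bounded. By uniqueness we can restart the flow at any $s$, so this inequality holds for all $s<t$. Hence $\psi(t)=\varphi(t)-C\int_0^t\beta$ is non-increasing for some $C$.

Now use \eqref{eq:evi} on $[t-2h,t]$ with $v=u(t)$. On this interval, $d^2(u(r),u(t))\le2h\int_{t-2h}^t|u'|^2$. Together with \textbf{H5}, this gives
\[
h\big(\psi(t-h)-\psi(t)\big)\le\int_{t-2h}^t(\psi(r)-\psi(t))\,dr\le C'h\int_{t-2h}^t(|u'|^2+\beta).
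\]
Divide by $h$, sum over a uniform partition of $[s,t]$ with step $h$, and let $h\to0$. We obtain
\[
0\le\psi(s)-\psi(t)\le2C'\int_s^t(|u'|^2+\beta),\qquad0<s<t\le T.
\]
This extends to $s=0$, because $\psi(0)\le\liminf_{s\downarrow0}\psi(s)$ by lower semicontinuity and \textbf{H5}.
\end{proof}

\begin{teor}\label{th:energy}
Assume \textbf{H1} to \textbf{H5} and $u_0\in\D$. Let $S$ be the set of times $t$ such that $r\mapsto\E(r,u(t))$ is differentiable at $r=t$. For almost every $t\in S$,
\begin{equation}\label{eq:pointwise}
\frac d{dt}\big[\E(t,u(t))\big]=\partial_t\E(t,u(t))-|u'|^2(t),\qquad|u'|(t)=|\partial\E_t|(u(t)).
\end{equation}
In particular, if the functions $\E(\cdot,x)$, $x\in\D$, are differentiable outside a common null set, then for all $s<t$
\begin{equation}\label{eq:energy}
\E(t,u(t))-\E(s,u(s))=\int_s^t\Big(\partial_t\E(r,u(r))-\frac12|u'|^2(r)-\frac12|\partial\E_r|^2(u(r))\Big)dr.
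\end{equation}
\end{teor}

\begin{proof}
The quotients $(\E(t+h,u(t))-\varphi(t))/h$ are measurable in $t$ and continuous in $h\ne0$. So $S$ and the function $p(t)=\partial_t\E(t,u(t))$ are measurable. Let $t\in S\cap(0,T)$ be a Lebesgue point of $\lambda$ at which $\varphi'$ and $|u'|$ exist. Write \eqref{eq:evi} with $v=u(t)$, first on $[t,t+h]$ and then on $[t-h,t]$. The terms containing $\lambda$ are $o(h^2)$, and we get
\[
\pm\frac{h^2}2\big(|u'|^2(t)+\varphi'(t)-p(t)\big)\le o(h^2),
\]
with the plus sign in the first case and the minus sign in the second. This is the first identity in \eqref{eq:pointwise}.

For arbitrary $v\in\D$, divide \eqref{eq:evi} on $[t,t+h]$ by $h$ and let $h\to0$. It follows that
\[
\varphi(t)-\E(t,v)+\frac{\lambda(t)}2d^2(u(t),v)\le|u'|(t)\,d(u(t),v).
\]
Hence $|\partial\E_t|(u(t))\le|u'|(t)$.

For the reverse inequality, cover almost all of $S$ by countably many sets $Y\subset S$ on which the quotients above converge uniformly and the restriction of $p$ is continuous. We may assume that $t\in Y$ is a limit from the right of points $s\in Y$. Along these points,
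\[
\E(t,u(s))=\varphi(s)-(s-t)p(s)+o(s-t)=\varphi(t)-(s-t)|u'|^2(t)+o(s-t).
\]
If $|u'|(t)>0$, dividing by $d(u(s),u(t))$ gives $|\partial\E_t|(u(t))\ge|u'|(t)$. If $|u'|(t)=0$, there is nothing to prove. Finally, \eqref{eq:energy} follows from \eqref{eq:pointwise} and Lemma \ref{lem:AC}.
\end{proof}

\begin{rem}
The restriction to $S$ is needed even under \textbf{E1} to \textbf{E5}. On $\R$, the curve $u(t)=t$ is a solution for $\E(t,x)=2|x-t|$, with speed $1$ and slope $0$. A similar example appears in \cite[Appendix A]{LP}.
\end{rem}

\section{Sharpness of the hypotheses}\label{s:sharp}

Both examples in this section are lower semicontinuous convex functionals, bounded from below, on closed convex subsets of Hilbert spaces. They satisfy \textbf{E1}, \textbf{E2}, \textbf{E4} and \textbf{E5} with $\lambda=0$, and hence \textbf{H4}.

\subsection{The Osgood condition}

\begin{teor}\label{th:nonexistence}
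Let $R:[0,T)\to[1,\infty)$ be integrable and non-decreasing, and suppose that \eqref{eq:osgood} fails. There are functionals $\Phi\ge0$ and $\E$ on $\ell^2$ such that \textbf{H1}, \textbf{H3} and \textbf{H4} hold, $\Phi\le\E_t\le R(t)\Phi$ for $t<T$, and \eqref{eq:flow} has no solution on $[0,T]$ for some $u_0\in\D$.
\end{teor}

\begin{proof}
Here $\omega_R(T-t)=\int_t^TR$, and $R(t)\to\infty$ as $t\uparrow T$. For $n\ge n_0$, define $t_n$ by $\int_{t_n}^TR=2^{-n}$. We take $n_0$ so large that
\[
R\ge8\ \text{ on }[t_{n_0},T),\qquad\int_{t_{n_0}}^T\frac{3\,dt}{\omega_R(T-t)}\le\frac1{4\pi}.
\]
Let $(\mathbf e_n)$ be the standard basis and let $\Phi(x)=\sum_n2^n|x_n|$. On $[t_n,t_{n+1})$, the angle $\vartheta(t)=\pi2^n\int_{t_n}^tR$ increases from $0$ to $\pi/2$. On this interval we define
\begin{gather*}
\xi=\cos\vartheta\,\mathbf e_n+\sin\vartheta\,\mathbf e_{n+1},\qquad\xi^\perp=-\sin\vartheta\,\mathbf e_n+\cos\vartheta\,\mathbf e_{n+1},\qquad p=2^n\mathbf e_n+2^{n+1}\mathbf e_{n+1},\\
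\E(t,x)=\Phi(x)+2^n(R(t)-1)\,|\langle x,\xi^\perp(t)\rangle|.
\end{gather*}
For $t<t_{n_0}$ and for $t=T$, put $\E_t=\Phi$. Then $\Phi\le\E_t\le R(t)\Phi$ and \textbf{H1} holds. The functions $\E(\cdot,x)$ are continuous outside a common countable set, which gives \textbf{H3}.

On $[t_n,t_{n+1})$ we have $0\le\langle p,\xi\rangle\le|p|\le3\cdot2^n\le3/\omega_R(T-t)$. Therefore
\[
\varrho(t):=\frac1{2\pi}-\int_{t_{n_0}}^t\langle p,\xi\rangle\,dr\in\Big[\frac1{4\pi},\frac1{2\pi}\Big].
\]
Let $u=\varrho\,\xi$ on $[t_{n_0},T)$, and $u(t)=\big(\frac1{2\pi}+2^{n_0}(t_{n_0}-t)\big)\mathbf e_{n_0}$ on $[0,t_{n_0}]$. This curve is locally Lipschitz on $[0,T)$. Almost everywhere in $[t_n,t_{n+1})$,
\[
-u'=p-\big(\langle p,\xi^\perp\rangle+\varrho\vartheta'\big)\xi^\perp,\qquad|\langle p,\xi^\perp\rangle+\varrho\vartheta'|\le2^n(3+R/2)\le2^n(R-1).
\]
Hence $\langle-u'(t),v\rangle\le\E(t,v)$ for all $v$, with equality for $v=u(t)$. The same is true for $t<t_{n_0}$. So $u$ is a solution on $[0,T']$ for every $T'<T$. It is the only one starting at $u(0)$, by Theorem \ref{th:contraction}, because $R$ is bounded on $[0,T']$. But $u(t_n)=\varrho(t_n)\mathbf e_n$ has no limit, so $u$ has no continuous extension to $[0,T]$.
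\end{proof}

For example, the theorem applies to $R(t)=\big(1+\log\frac T{T-t}\big)^{1+\eps}$ with $\eps>0$, which belongs to $L^p$ for all $p<\infty$. For $\eps=0$, condition \eqref{eq:osgood} holds.

\subsection{Common Lebesgue points}

\begin{teor}\label{th:nonuniqueness}
There are a compact convex set $X\subset L^2(0,1)$ and a lower semicontinuous $\E:[0,1]\times X\to[-1,0]$, affine in the second variable, such that \textbf{H1}, \textbf{H2} and \textbf{H4} hold and \eqref{eq:flow} has two solutions starting at $0$. One is the limit of the scheme \eqref{eq:mm}, and the other is the limit of the averaged scheme.
\end{teor}

\begin{proof}
For a probability measure $\nu$ on $[0,1]$, let $v_\nu(x)=\nu([x,1])$. The map $\nu\mapsto v_\nu\in L^2(0,1)$ is affine, injective and narrowly continuous. It is thus a homeomorphism onto a compact convex set $X$. Define
\[
\E(t,v_\nu)=-\nu(\{t\})=\sup_n\Big(-\int(1-n|x-t|)^+\,d\nu(x)\Big).
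\]
This functional is lower semicontinuous, and \textbf{H2} holds with $\Phi=0$ and $R=g=1$. Each $\E(\cdot,v)$ vanishes outside a countable set. So constant curves are solutions, and the averaged scheme does not move.

Let $w(t)=v_{\delta_t}=\mathbf 1_{[0,t]}$. Then $w(0)=0$, $\E(t,w(t))=-1$, and
\begin{equation}\label{eq:w}
\frac12\|w(t)-v\|^2-\frac12\|w(s)-v\|^2=\int_s^t\Big(\frac12-v(x)\Big)dx\le t-s,\qquad v\in X.
\end{equation}
Thus $w$ is a solution too. Let $\tau=t-s$. Since $v\ge-\E(t,v)$ on $(s,t)$, the identity in \eqref{eq:w} gives
\[
\E(t,v)+\frac{\|v-w(s)\|^2}{2\tau}\ge-\frac12+\frac{\|v-w(t)\|^2}{2\tau},
\]
with equality for $v=w(t)$. Hence \eqref{eq:mm} with $U^0=0$ yields $U^k=w(t^k)$.
\end{proof}

\begin{rem}
We do not know whether existence alone always holds under \textbf{H1}, \textbf{H2} and \textbf{H4}.
\end{rem}

\section{Applications for PDEs in the Wasserstein space}\label{s:pde}

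Let $X=\mathscr P_2(\R^N)$ with the Wasserstein distance $\mathbf d_2$. We consider
\begin{equation}\label{eq:functional}
\E(t,\mu)=\int_{\R^N}U(t,\rho(x))\,dx+\int_{\R^N}V(t,x)\rho(x)\,dx\quad\text{if }\mu=\rho\,dx,
\end{equation}
and $\E(t,\mu)=\infty$ otherwise. Fix $\alpha\in(\frac N{N+2},1)$. By H\"older's inequality, $\int\rho^\alpha\,dx\le C\Theta(\mu)$. We assume that $U$ and $V$ are real-valued Borel functions with the following properties.

\begin{description}
\item[A1.-] For each $t$, the function $U(t,\cdot)$ is continuous, convex and superlinear on $[0,\infty)$, $U(t,0)=0$, and $z\mapsto z^NU(t,z^{-N})$ is convex and non-increasing. The function $V(t,\cdot)$ is $\lambda(t)$-convex, with $\lambda\in L^1(0,T)$.
\item[A2.-] There are continuous $U_0,V_0\ge0$, and $R,g$ as in \textbf{H2}, such that
\begin{align*}
U_0(z)-g(t)(z+z^\alpha)&\le U(t,z)\le R(t)U_0(z)+g(t)(z+z^\alpha),\\
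V_0(x)-g(t)(1+|x|^2)&\le V(t,x)\le R(t)V_0(x)+g(t)(1+|x|^2).
\end{align*}
\end{description}

\begin{teor}\label{th:pde}
Assume \textbf{A1} and \textbf{A2}.
\begin{description}
\item[a)] The functional \eqref{eq:functional} satisfies \textbf{H1} to \textbf{H4}, and $\overline\D=\mathscr P_2(\R^N)$. So every $\mu_0$ gives a unique solution $\mu_t$, and \eqref{eq:contraction} and Corollary \ref{cor:schemes} apply.
\item[b)] Suppose that $U(t,\cdot)\in C^1(0,\infty)$ and that $P=z\,\partial_zU-U$, with $P(t,0)=0$, satisfies $P(t,2z)\le CU^+(t,z)+g(t)(1+z)$. Then the density of $\mu_t$, which exists for almost every $t$, is a distributional solution of
\begin{equation}\label{eq:pde}
\partial_t\rho=\Delta P(t,\rho)+\nabla\cdot(\rho\nabla V(t,x)).
\end{equation}
\item[c)] Suppose that $U$ and $V$ are differentiable in $t$ outside a null set of times independent of $z$ and $x$, and that for some $\beta\in L^1(0,T)$ and all $s<t$
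\begin{align*}
|U(t,z)-U(s,z)|&\le(U_0(z)+z+z^\alpha)\int_s^t\beta,\\
|V(t,x)-V(s,x)|&\le(V_0(x)+1+|x|^2)\int_s^t\beta.
\end{align*}
If $\mu_0\in\D$, then \eqref{eq:energy} holds, with $\partial_t\E(t,\mu)=\int(\partial_tU(t,\rho)+\rho\,\partial_tV)\,dx$.
\end{description}
\end{teor}

\begin{proof}
a) Condition \textbf{H2} holds with $\Phi(\mu)=\int(U_0(\rho)+V_0\rho)\,dx$ and a multiple of $g$. The domain consists of the densities with $\Phi<\infty$. It contains the bounded densities with compact support, so it is dense. Each $\E_t$ is lower semicontinuous and $\lambda(t)$-convex along generalized geodesics \cite[Section 9.3]{AGS}. For such functionals the minimizer of $\E_t+\mathbf d_2^2(\mu,\cdot)/2\tau$ exists and is a step \cite[Lemma 9.2.7 and Theorem 4.1.2]{AGS}. This gives \textbf{H4}. Joint measurability follows from Fubini's theorem: the function $\liminf_n\mu(B_{1/n}(x))/|B_{1/n}|$ is Borel in $(\mu,x)$, and it is the density of the absolutely continuous part of $\mu$.

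For each $n$, the maps $t\mapsto U(t,\cdot)\in C([0,n])$ and $t\mapsto V(t,\cdot)\in C(\overline B_n)$ are Bochner integrable, as these spaces are separable. Let $t$ be a Lebesgue point of all these maps and of $R$ and $g$. Let $\rho\,dx\in\D$. The means over $r$ between $t$ and $t+h$ of $U(r,\rho(x))+V(r,x)\rho(x)$ converge, as $h\to0$, to the value at $r=t$. They are dominated by a multiple of the integrable function $U_0(\rho)+\rho^\alpha+(V_0+1+|x|^2)\rho$. This proves \textbf{H3}.

b) Fix $\zeta\in C_c^\infty(\R^N)$. For small $\eps>0$, the map $T_\eps=\mathrm{id}-\eps\nabla\zeta$ is the gradient of a uniformly convex function, and $J_\eps=\det\nabla T_\eps\in[\frac12,2]$. Put $\nu_s=(T_\eps)_\#\mu_s$. If $\mu_s=\rho_s\,dx\in\D$, then
\[
\E(s,\nu_s)-\E(s,\mu_s)=\int\Big(J_\eps U\big(s,\tfrac{\rho_s}{J_\eps}\big)-U(s,\rho_s)+\big(V(s,T_\eps(x))-V(s,x)\big)\rho_s\Big)dx.
\]
We have $\partial_J[JU(s,z/J)]=-P(s,z/J)$, and $P(s,\cdot)$ is nonnegative and non-decreasing. On a fixed ball, $V(s,\cdot)$ has Lipschitz constant at most $C(R+g+|\lambda|)(s)$. So the integrand, which vanishes outside the support of $\zeta$, is bounded in absolute value by
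\[
C\eps\big(P(s,2\rho_s)+(R+g+|\lambda|)(s)\rho_s\big).
\]
This bound is integrable on $(0,T)\times\operatorname{supp}\zeta$, because $\int U^+(s,\rho_s)\,dx\le\E(s,\mu_s)+Cg(s)$. In particular, $s\mapsto\E(s,\nu_s)$ is integrable, and $\Phi(\nu_s)$ has an integrable majorant.

The minimum $\chi(y)=\min_x\{\frac12|x-y|^2-\eps\zeta(x)\}$ is attained at $x=T_\eps^{-1}(y)$. Hence $\frac12\mathbf d_2^2(\mu,\nu_s)\ge\eps\int\zeta\,d\mu+\int\chi\,d\nu_s$ for all $\mu$, with equality for $\mu=\mu_s$. For $f(t)=\eps\int\zeta\,d\mu_t$, inequality \eqref{eq:evi} with $v=\nu_s$ therefore gives
\[
f(t)-f(s)\le\int_s^t\Big(\E(r,\nu_s)-\E(r,\mu_r)-\frac{\lambda(r)}2\mathbf d_2^2(\mu_r,\nu_s)\Big)dr.
\]
By \textbf{H2} and \textbf{H3}, Lemma \ref{lem:mono} applies with $q(s)=\E(s,\nu_s)-\E(s,\mu_s)+C\eps^2|\lambda(s)|$. As $f$ is continuous, $f(t)-f(s)\le\int_s^tq$ for all $s<t$. We divide by $\eps$ and let $\eps\to0$. Since $V(r,\cdot)$ is differentiable almost everywhere, dominated convergence gives
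\[
\int\zeta\,d\mu_t-\int\zeta\,d\mu_s\le\int_s^t\!\!\int\big(P(r,\rho_r)\Delta\zeta-\rho_r\nabla V\cdot\nabla\zeta\big)\,dx\,dr.
\]
Replacing $\zeta$ by $-\zeta$ we get equality, which is \eqref{eq:pde}.

c) Integration in $x$ gives \textbf{H5}. Let $t$ be a Lebesgue point of $\beta$ outside the exceptional set. By dominated convergence, $\E(\cdot,\mu)$ has the stated derivative at $t$ for all $\mu\in\D$. So Theorem \ref{th:energy} applies.
\end{proof}

\begin{rem}
The internal energies of \cite[Section 6.3]{FV} are $C^1$ in $t$, satisfy \textbf{A1}, and obey
\[
-A(t)U^+(0,z)\le\partial_tU(t,z)\le a(t)U^-(0,z),\qquad U^-(0,z)\le C(z+z^\alpha),
\]
with $a\in L^1$ and, as is used there, $\|A\|_{L^1}<1$. Then \textbf{A2} and the hypotheses of c) hold with $U_0=(1-\|A\|_{L^1})U^+(0,\cdot)$ and constant $R,g$. This gives the energy identity that was left open in \cite[Remark 6.12]{FV}.
\end{rem}

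\begin{rem}
Let $U(t,z)=\kappa(t)z\log z$, so that \eqref{eq:pde} reads $\partial_t\rho=\kappa(t)\Delta\rho+\nabla\cdot(\rho\nabla V)$. In \cite[Theorem 6.9]{FV}, $\kappa$ is non-increasing and absolutely continuous. Items a) and b) apply to every Borel $\kappa$ with $0<\kappa_0\le\kappa\le\kappa_0R$, by taking $U_0=\kappa_0z\log^+z$. If $\kappa$ is continuous and positive, $\lambda$ is bounded and the potential energy satisfies \textbf{E3}, then the scheme \eqref{eq:mm} itself converges, by Corollary \ref{cor:schemes} c).

If $|V(t,x)|\le g(t)(1+|x|^2)$, then existence, uniqueness, \eqref{eq:contraction} and \eqref{eq:pde} hold for every positive $\kappa\in L^1(0,T)$. Indeed, the change of time $\sigma=\int_0^t\kappa$ turns \eqref{eq:evi} into the same inequality for $\E/\kappa$ and $\lambda/\kappa$. In the variable $\sigma$, these satisfy \textbf{A1} and \textbf{A2} with $R=1$ and $V_0=0$.
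\end{rem}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, Semicontinuity problems in the calculus of variations, Arch. Rational Mech. Anal. 86 (1984).

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BP} J. M. Borwein and D. Preiss, A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions, Trans. Amer. Math. Soc. 303 (1987).

\bibitem{CV} C. Castaing and M. Valadier, \emph{Convex Analysis and Measurable Multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

\bibitem{DS} S. Daneri and G. Savar\'e, Eulerian calculus for the displacement convexity in the Wasserstein distance, SIAM J. Math. Anal. 40 (2008).

\bibitem{Ed} M. Edelstein, The construction of an asymptotic center with a fixed-point property, Bull. Amer. Math. Soc. 78 (1972).

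\bibitem{EKKL} M. Eisenmann, M. Kov\'acs, R. Kruse and S. Larsson, On a randomized backward Euler method for nonlinear evolution equations with time-irregular coefficients, arXiv:1709.01018.

\bibitem{FV} L. C. F. Ferreira and J. C. Valencia-Guevara, Gradient flows of time-dependent functionals in metric spaces and applications for PDEs, arXiv:1509.04161. Numbering refers to the version of September 2015.

\bibitem{GPT} G. G\"otzmann, J.-F. Pietschmann and A. Tribuzio, Perturbed minimizing movements of time-dependent functionals on metric spaces, arXiv:2611.37556.

\bibitem{Jun} C. Jun, Time-dependent gradient curves on CAT(0) spaces, arXiv:1801.04583.

\bibitem{KKMOZ} J. Kauhanen, P. Koskela, J. Mal\'y, J. Onninen and X. Zhong, Mappings of finite distortion: sharp Orlicz-conditions, Rev. Mat. Iberoamericana 19 (2003).

\bibitem{Ko} E. Kopfer, Gradient flow for the Boltzmann entropy and Cheeger's energy on time-dependent metric measure spaces, arXiv:1611.09522.

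\bibitem{KS} E. Kopfer and K.-T. Sturm, Heat flows on time-dependent metric measure spaces and super-Ricci flows, arXiv:1611.02570.

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{LP} A. Lytchak and A. Petrunin, Short retractions of CAT(1) spaces, arXiv:2002.09762.

\bibitem{MS1} M. Muratori and G. Savar\'e, Gradient flows and evolution variational inequalities in metric spaces. I: structural properties, J. Funct. Anal. 278 (2020).

\bibitem{MS2} M. Muratori and G. Savar\'e, Gradient flows and evolution variational inequalities in metric spaces. II: variational convergence, arXiv:2612.15092.

\bibitem{RMS} R. Rossi, A. Mielke and G. Savar\'e, A metric approach to a class of doubly nonlinear evolution equations and applications, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008).

\end{thebibliography}

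\end{document}
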